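\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\rh}{\rho^{\mathrm h}}
\newcommand{\mh}{m^{\mathrm h}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\title[Relaxation time of the ABC model]
{The relaxation time of the ABC model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
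We study the weakly asymmetric ABC dynamics on a ring of $N$ sites
with equal densities, and determine the asymptotics of its spectral
gap, including the constant, at every temperature. The relaxation time
grows as $N^2$ in the whole homogeneous phase, as $N^{5/2}$ in the
critical window, and as $N^3$ in the whole segregated phase. In the
last case the mixing time is also of order $N^3$, so the model has no
metastable behavior.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In the \emph{ABC model} of Evans, Kafri, Koduvely and Mukamel
\cite{EKKM}, each site of a ring of length $N$ carries a particle of
species $A$, $B$, or $C$. Neighboring particles swap, with a bias that
favors the cyclic order $ABC$. We consider the weakly asymmetric
scaling of \cite{CDE}, in which the bias is of size $\beta/N$, and we
give each species $N/3$ particles. The dynamics is then reversible for
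a mean field Gibbs measure, with a second order transition at
$\bc=2\pi\sqrt3$. Ayyer et al.\ \cite{Ay} proved that the free energy
is minimized by the homogeneous profile for $\beta\le\bc$, and by the
translates of a segregated profile for $\beta>\bc$. For $\beta>2\bc$
it has further critical points, with periods $1/2,1/3,\dots$

Bertini, Cancrini and Posta \cite{BCP} showed that the spectral gap is
at least $c/N^2$ when $\beta$ is small enough, and at most $C/N^3$
when $\beta>\bc$. They conjectured that the first order is the right
one for all $\beta<\bc$, and the second for $\bc<\beta\le2\bc$. For
$\beta>2\bc$ they raised the possibility that the additional critical
points are local minima, which would make the gap exponentially small.
To our knowledge these bounds have not been improved. There are,
however, precise predictions based on fluctuating hydrodynamics.
Bodineau and Derrida \cite{BD} computed the diffusion constant of the
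segregated profile on the time scale $N^3$; see also \cite{BB}.
Gerschenfeld and Derrida \cite{GD1,GD2} found that, for
$|\beta-\bc|\lesssim N^{-1/2}$, the first Fourier mode has size
$N^{-1/4}$ and moves on the time scale $N^{5/2}$.

In this paper we compute the leading asymptotics of the gap, and of
each of the following eigenvalues, in all three regimes. This proves
the two conjectures of \cite{BCP} and confirms, at the level of the
spectrum, the above predictions for equal densities. It also rules out
metastability: every critical point other than the minimizers is
unstable, and the relaxation time is of order $N^3$ for all
$\beta>\bc$.

The proof rests on two features of the model. First, cut the ring into
$K$ blocks and fix the number of particles of each species in each
block. The blocks then become independent ABC models at inverse
temperature about $\beta/K$. For large $K$ the high temperature
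estimate of \cite{BCP} applies to them, whatever $\beta$ is, and a
finite dimensional problem remains. This reduction is in the spirit of
the martingale and two-scale methods \cite{LY,GOVW}. Second, the Gibbs
weight multiplied by an explicit factor does not change when a tagged
particle moves along the ring. This gives an exact integration by parts
formula, which localizes the eigenfunctions near the critical points
and identifies the limiting eigenvalue equation. Moving one particle
through the system was used in \cite[\S 2.2]{Ay} to obtain identities
for correlations.

\section{Notation and results}

\subsection*{The process and its invariant measure}

Throughout, $N$ is a multiple of $3$ and $\mb Z_N=\{0,\dots,N-1\}$ is
the discrete ring. We identify $A,B,C$ with $0,1,2\in\mb Z_3$. Let
$\Omega_N$ be the set of $\zeta\colon\mb Z_N\to\mb Z_3$ that take each
value $N/3$ times, and let $\eta_\alpha(x)=\ind\{\zeta(x)=\alpha\}$.
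The Hamiltonian and the Gibbs measure are
\[
 H_N=\frac1{N^2}\sum_{0\le x<y<N}\sum_\alpha
 \eta_\alpha(x)\eta_{\alpha-1}(y),
 \qquad \nu=\nu_N^\beta\propto e^{-\beta NH_N}.
\]
Both are translation invariant. Write $\zeta^{x,y}$ for $\zeta$ with
the particles at $x,y$ exchanged, and
$\nabla_{x,y}f(\zeta)=f(\zeta^{x,y})-f(\zeta)$. We abbreviate
$\zeta^x=\zeta^{x,x+1}$, $f^x(\zeta)=f(\zeta^x)$, and
$\nabla_x=\nabla_{x,x+1}$. The generator and its Dirichlet form are
\[
 L_N^\beta=\sum_xc_x\nabla_x,\qquad
 c_x=e^{-\frac{\beta N}2\nabla_xH_N},\qquad
 D(f,g)=\frac12\sum_x\nu\big(c_x\nabla_xf\,\nabla_xg\big).
\]
Thus $AB\to BA$, $BC\to CB$, $CA\to AC$ occur at rate $e^{-\beta/2N}$
and the reverse moves at rate $e^{\beta/2N}$. The opposite convention
is the mirror image of this one and has the same spectrum. We write
$D(f)=D(f,f)$, $\nu(f,f)$ for the variance, $\|\cdot\|_p$ for the norm
of $L^p(\nu)$, and $\|\cdot\|=\|\cdot\|_2$. The eigenvalues of
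$-L_N^\beta$, repeated according to multiplicity, are
$0=\lambda_0^N<\lambda_1^N\le\lambda_2^N\le\cdots$, and
$\gap(L_N^\beta)=\lambda_1^N$.

\subsection*{The free energy}

Let $\mb T=\mb R/\mb Z$. Let $\mc M$ be the set of measurable profiles
$\rho\colon\mb T\to[0,1]^3$ with $\sum_\alpha\rho_\alpha=1$ and
$\int\rho_\alpha=1/3$. It is compact in the weak* topology. The
empirical density $\pi_N\in\mc M$ equals $(\eta_\alpha(x))_\alpha$ on
$[x/N,(x+1)/N)$. The free energy is
\[
 \mc F_\beta(\rho)=\sum_\alpha\int\rho_\alpha\log(3\rho_\alpha)
 +\beta\mc H(\rho),\qquad
 \mc H(\rho)=\sum_\alpha\iint_{0\le r<r'\le1}
 \rho_\alpha(r)\rho_{\alpha-1}(r')\,dr\,dr'.
\]
Its Euler--Lagrange equation is
\begin{equation}\label{ode}
 \rho_\alpha'=\beta\rho_\alpha(\rho_{\alpha-1}-\rho_{\alpha+1}),
 \qquad\alpha\in\mb Z_3 .
\end{equation}
Let $\rh=(\frac13,\frac13,\frac13)$ and $\tau_\theta\rho=\rho(\cdot-\theta)$.
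We use two known facts. By \cite[Thms.~4.1 and 5.2]{Ay}, the only
minimizer of $\mc F_\beta$ is $\rh$ if $\beta\le\bc$. If $\beta>\bc$,
the minimizers are the translates $\tau_\theta\rho^*$ of a solution
$\rho^*$ of \eqref{ode} with minimal period $1$. By
\cite[Thm.~3.1]{BCP}, $\pi_N$ satisfies under $\nu$ a large deviations
principle with speed $N$ and rate $\mc F_\beta-\inf\mc F_\beta$.

\subsection*{Asymptotics of the spectral gap}

For $\beta>\bc$ set
\[
 \kappa=\kappa(\beta)=\frac13\int_0^1\frac{dr}{\rho^*_A(r)}-1,
\]
which is positive by Jensen's inequality. For $\xi\in\mb R$ let
$V_\xi(y)=\frac13|y|^4-\xi|y|^2$ on $\mb R^2$. Let $\Lambda(\xi)>0$ be
the spectral gap of $\Delta-\nabla V_\xi\cdot\nabla$ in
$L^2(\mb R^2,e^{-V_\xi}dy)$.

\begin{theorem}\label{t:gap} $~$
\begin{itemize}
\item[(i)] If $0\le\beta<\bc$, then
$\displaystyle\lim_{N\to\infty}N^2\gap(L_N^\beta)
=4\pi^2\Big(1-\frac\beta\bc\Big)$.
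\item[(ii)] If $\beta=\bc(1+\xi/\sqrt N)$ with $\xi\in\mb R$ fixed, then
$\displaystyle\lim_{N\to\infty}N^{5/2}\gap(L_N^\beta)=2\pi^2\Lambda(\xi)$.
\item[(iii)] If $\beta>\bc$, then
$\displaystyle\lim_{N\to\infty}N^3\gap(L_N^\beta)=\frac{4\pi^2}{\kappa(\beta)}$.
\end{itemize}
\end{theorem}

We call these regimes \emph{subcritical}, \emph{critical}, and
\emph{supercritical}, and we put $b=\beta/\bc$. To each regime we
attach a scale $\sigma=\sigma_N$, a probability $\mu$, and an operator
$\ms L$. In the first two, $\mu\propto e^{-V}dy$ and
\begin{equation}\label{lim}
 \ms L=2\pi^2\sum_kk^2\big(\Delta_{y_k}-\nabla_{y_k}V\cdot\nabla_{y_k}\big),
 \qquad y_k\in\mb C\simeq\mb R^2 .
\end{equation}
\begin{itemize}
\item Subcritical: $\sigma=N^{1/2}$, the index $k$ ranges over
$\mb Z\setminus\{0\}$, and $V=\sum_k(1-b/k)|y_k|^2$. Here $\mu$ is
understood as a product of Gaussian measures.
\item Critical: $\sigma=N^{1/4}$, the only index is $k=1$, and $V=V_\xi(y_1)$.
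\item Supercritical: $\sigma=1$, $\mu$ is Lebesgue measure on $\mb T$,
and $\ms L=\kappa^{-1}d^2/d\theta^2$.
\end{itemize}
A \emph{test function} is a smooth function of finitely many of the
variables, bounded together with each of its derivatives. In each case
it is classical that $\ms L$ is essentially selfadjoint on test
functions in $L^2(\mu)$, has compact resolvent, and has $0$ as a
simple eigenvalue. Let $0=\lambda_0<\lambda_1\le\cdots$ be the
eigenvalues of $-\ms L$. In the subcritical case they are the finite
sums of the numbers $4\pi^2k(k-b)$, $k\ne0$. Hence
Theorem~\ref{t:gap} is the case $j=1$ of the following result.

\begin{theorem}\label{t:spec}
In each of the three regimes, and for each $j\ge0$,
\[
 \lim_{N\to\infty}\frac{N^3}{\sigma^2}\,\lambda_j^N=\lambda_j .
\]
\end{theorem}

In the segregated phase the time $N^3$ also suffices to reach
equilibrium from the worst initial condition. Let $t_{\rm mix}$ be the
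first time at which, from every initial configuration, the total
variation distance from $\nu$ is at most $1/4$. Let
$t_\infty\ge t_{\rm mix}$ be the first time at which, from every
initial configuration, the density with respect to $\nu$ lies in
$[1/2,3/2]$.

\begin{theorem}\label{t:mix}
For each $\beta>\bc$ there are $c,C>0$ such that
$cN^3\le t_{\rm mix}\le t_\infty\le CN^3$ for all $N$.
\end{theorem}

The variance $2/\kappa$ of the Brownian motion in the supercritical
case agrees with the one predicted in \cite{BD}. We do not treat
unequal densities, where the process is not reversible, nor the mixing
time for $\beta\le\bc$.

From now on the regime is fixed, and the constants $c,C>0$ do not
depend on $N$. In the critical regime, ``minimizer'' and ``critical
point'' refer to $\mc F_{\bc}$. Replacing $\bc$ by $\beta$ changes $\nu$ by
a factor $e^{O(\sqrt N)}$. So in all regimes, for each neighborhood
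$\mc N$ of the set of minimizers,
\begin{equation}\label{ld}
 \nu(\pi_N\notin\mc N)\le Ce^{-cN}.
\end{equation}

\section{Critical points of the free energy}\label{s:fe}

A \emph{tangent vector} is a function $u\in L^2(\mb T;\mb R^3)$ with
$\sum_\alpha u_\alpha=0$ and $\int u_\alpha=0$. For a profile or a
tangent vector, set
\[
 h_\alpha[\rho](r)=\int_0^1t\,(\rho_{\alpha+1}-\rho_{\alpha-1})(r+t)\,dt,
 \qquad U_\alpha[\rho]=\rho_\alpha e^{\beta h_\alpha[\rho]} .
\]
Then $h_\alpha[\rho]$ is the mean zero primitive of
$\rho_{\alpha+1}-\rho_{\alpha-1}$. It equals
$\delta\mc H/\delta\rho_\alpha$ up to a constant, and it is continuous
as a map from $\mc M$ to $C(\mb T)$. Let $\mc C$ be the set of
$\rho\in\mc M$ for which each $U_\alpha[\rho]$ is constant. These are
exactly the $1$-periodic solutions of \eqref{ode} in the open simplex;
such a solution has averages $1/3$ because
$\int(\log\rho_\alpha)'=0$. The second variation of $\mc F_\beta$ at
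$\rho\in\mc C$ is
\[
 Q_\rho(u)=\sum_\alpha\int\Big(\frac{u_\alpha^2}{\rho_\alpha}
 +\beta u_\alpha h_\alpha[u]\Big).
\]

We also use complex coordinates. Let $\omega=e^{2\pi i/3}$,
$e_k(r)=e^{2\pi ikr}$, and
\[
 z=\sum_\alpha\omega^\alpha\rho_\alpha=\sum_{k\ne0}z_ke_k,
 \qquad Z=\sum_{k\ne0}\frac{z_k}k\,e_k .
\]
A direct computation gives
\begin{equation}\label{cx}
 3\rho_\alpha=1+2\Re(\omega^{-\alpha}z),\quad
 \beta h_\alpha[\rho]=-2b\Re(\omega^{-\alpha}Z),\quad
 Q_{\rh}(\rho-\rh)=2\sum_{k\ne0}\Big(1-\frac bk\Big)|z_k|^2 .
\end{equation}

\subsection*{The period function}

The product $J=\rho_A\rho_B\rho_C$ is conserved by \eqref{ode}. For
$0<j<1/27$ the level set $\{J=j\}$ is a closed convex curve and a
single orbit; call its period $T(j)$. That $T$ is strictly monotone
was proved in \cite{Ay}. We need its derivative not to vanish.

\begin{lemma}\label{l:per}
We have $T'<0$, $T(0^+)=\infty$, and $T(j)\to\bc/\beta$ as $j\uparrow1/27$.
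\end{lemma}

\begin{proof}
In the coordinates $(\rho_A,\rho_B)$ the system \eqref{ode} is
Hamiltonian, with Hamiltonian $\beta J$. Therefore
$\beta T(j)=-\frac d{dj}\mathrm{Area}\{J\ge j\}$. Under the uniform
law on the simplex, the $n$-th moment of $27J$ is
\[
 \frac{2\cdot27^n\,n!^3}{(3n+2)!}
 =\prod_{l=1}^n\frac l{l+1/3}\cdot\frac l{l+2/3}.
\]
So $27J$ is distributed as the product of two independent variables
with laws $\mathrm{Beta}(1,\frac13)$ and $\mathrm{Beta}(1,\frac23)$.
Writing out the density of this product, we find
\[
 \beta T(j)=3\int_0^1t^{-2/3}(1-t)^{-1/3}
 \big[1-(1-27j)t\big]^{-2/3}dt ,
\]
and the three claims follow.
\end{proof}

Thus $\mc C$ consists of $\rh$ and, for each integer $1\le n<b$, of
the translates of one solution with minimal period $1/n$. In
particular $\mc C$ is compact, and its elements are bounded away from
zero.

\subsection*{Stability}

The proof of the first item below is the conjugate point argument
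from the index theory of convex Hamiltonian systems \cite{Ek}.

\begin{proposition}\label{p:stab} $~$
\begin{itemize}
\item[(i)] If $\rho\in\mc C$ is not a minimizer, then $Q_\rho(u)<0$
for some bounded tangent vector $u$. In particular, $\rho$ is not a
local minimizer.
\item[(ii)] If $\beta>\bc$, then $Q_{\rho^*}\ge0$ and its kernel is
spanned by $(\rho^*)'$.
\item[(iii)] If $\beta=\bc$ and $\epsilon=\|\rho-\rh\|_{L^\infty}$ is small, then
\[
 \mc F_\beta(\rho)-\mc F_\beta(\rh)\ge c\|\rho-\rh\|_{L^2}^4-C\epsilon^5 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho\in\mc C$. A tangent vector $u$ is in the kernel of $Q_\rho$
if and only if
\[
 u_\alpha/\rho_\alpha+\beta h_\alpha[u]=a_\alpha+\ell(r)
\]
for some constants $a_\alpha$ and some function $\ell$. Summing with
weights $\rho_\alpha$ shows that $\ell$, and hence $u$, is in
$H^1(\mb T)$. Differentiating gives
\[
 u_\alpha'=\beta u_\alpha(\rho_{\alpha-1}-\rho_{\alpha+1})
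 +\beta\rho_\alpha(u_{\alpha-1}-u_{\alpha+1})+\rho_\alpha\ell' ,
\]
and summing over $\alpha$ gives $\ell'=0$. So every element of the
kernel is a $1$-periodic solution of the linearization of \eqref{ode}.
Moreover $\rho'$ is in the kernel, as one sees by differentiating
$\log U_\alpha[\rho]$.

(i) For $\rho=\rh$ and $\beta>\bc$, use \eqref{cx}. Otherwise $\rho$
has minimal period $1/n$ with $n\ge2$. Then $u=\rho'\ind_{[0,1/n]}$ is
a tangent vector. On $(1/n,1)$, $u$ vanishes, $h_\alpha[u]$ is
constant, and $\rho'-u$ has mean zero. Hence $u$ and $\rho'-u$ are
$Q_\rho$-orthogonal, and $Q_\rho(u)=Q_\rho(u,\rho')=0$. If $Q_\rho$
were nonnegative, $u$ would be in its kernel. It would then be a
nonzero solution of a linear differential equation that vanishes on an
interval, which is impossible. So $Q_\rho$ takes negative values, and
by density it does so on bounded vectors.

(ii) The form is nonnegative because $\rho^*$ is a minimizer. Let
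$\Phi_r$ be the flow of \eqref{ode} on the simplex. Differentiating
$\Phi_{T(J(p))}(p)=p$ at $p=\rho^*(0)$ gives
\[
 d\Phi_1(v)=v-T'(J(p))\,dJ(v)\,(\rho^*)'(0).
\]
By Lemma~\ref{l:per}, $d\Phi_1(v)=v$ only if $dJ(v)=0$, that is, only
if $v$ is a multiple of $(\rho^*)'(0)$.

(iii) By \eqref{cx} and Taylor's formula, the left hand side equals
\[
 \sum_{k\ne0}\Big(1-\frac1k\Big)|z_k|^2-\frac13\Re\int z^3
 +\frac12\int|z|^4+O(\epsilon^5).
\]
Write $z=z_1e_1+y$. Up to an error
$O\big(\epsilon(\|y\|_{L^2}^2+|z_1|^4)+\epsilon^5\big)$, this is
\[
 \sum_{k\ne0,1,-2}\Big(1-\frac1k\Big)|z_k|^2
 +\frac32|z_{-2}|^2-\Re(z_1^2z_{-2})+\frac12|z_1|^4 ,
\]
which is at least $c(\|y\|_{L^2}^2+|z_1|^4)$.
\end{proof}

\section{Integration by parts}\label{s:ibp}

Define the weights
\[
 w_\alpha(x)=\eta_\alpha(x)
 \exp\Big\{\frac{\beta N}{N-1}\,h_\alpha[\pi_N](x/N)\Big\}.
\]
For a smooth $a\colon\mb T\to\mb C^3$ and a function $G$ on $\Omega_N$, set
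\begin{gather*}
 v_x=\sum_\alpha a_\alpha(\tfrac xN)w_\alpha(x),\qquad
 \tilde v_x=\sum_\alpha a_\alpha(\tfrac xN)w_\alpha(x+1),\qquad
 X_aG=\sum_xv_x\nabla_xG,\\
 R_a=\sum_{x,\alpha}\big[a_\alpha(\tfrac xN)-a_\alpha(\tfrac{x-1}N)\big]w_\alpha(x)
 =\sum_\alpha\int a_\alpha'\,U_\alpha[\pi_N]+O(N^{-1}).
\end{gather*}

\begin{lemma}\label{l:ibp}
For all $\zeta$, $x$, and $\alpha$,
\begin{equation}\label{inv}
 \nu(\zeta)\,w_\alpha(x)(\zeta)=\nu(\zeta^x)\,w_\alpha(x+1)(\zeta^x).
\end{equation}
Consequently, for all functions $f$ and $G$ we have
$\nu(X_aG)=-\nu(R_aG)$ and
\begin{equation}\label{ibp}
 \frac12\sum_x\nu\big((v_xG^x-\tilde v_xG)\nabla_xf\big)
 =-\nu\big(f\,(R_aG+X_aG)\big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{inv} vanish unless $\zeta(x)=\alpha$. In that
case put $d_j=(\eta_{\alpha+1}-\eta_{\alpha-1})(x+j)$. Since $d_0=0$
and $\sum_{j=1}^{N-1}d_j=0$, we have
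$N^2h_\alpha[\pi_N](x/N)=\sum_{j=1}^{N-1}jd_j$. The corresponding
quantity for $\zeta^x$ at $x+1$ is
\[
 \sum_{j=2}^{N-1}(j-1)d_j+(N-1)d_1=\sum_{j=1}^{N-1}jd_j+(N-1)d_1 .
\]
So the weight is multiplied by $e^{\beta d_1/N}$, while
$\nu(\zeta^x)=e^{-\beta d_1/N}\nu(\zeta)$. This proves \eqref{inv}.

It follows that $\nu(v_xG^x)=\nu(\tilde v_xG)$ for every $G$. Summing
over $x$ gives $\nu(X_aG)=-\nu(R_aG)$. Applied to $fG$, this shows
that the right hand side of \eqref{ibp} equals
$\sum_x\nu(v_xG^x\nabla_xf)$. Finally,
$\nu(v_xG^x\nabla_xf)=-\nu(\tilde v_xG\nabla_xf)$, and \eqref{ibp}
follows by averaging the two expressions.
\end{proof}

\begin{lemma}\label{l:crit}
If $\|f_N\|$ is bounded and $ND(f_N)\to0$, then
$\nu(f_N^2\ind\{\pi_N\notin\mc N\})\to0$ for each neighborhood $\mc N$
of $\mc C$.
\end{lemma}

\begin{proof}
Let $a$ be real. An exchange at $x,x+1$ changes $w_\alpha(y)$ by
$O(N^{-2})$ for $y\ne x,x+1$. It changes the weight carried by each of
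the two exchanged particles by $O(N^{-1})$. Hence
$|\nabla_xR_a|\le CN^{-2}$. Since $R_a$ is bounded,
\[
 \nu(f_N^2R_a^2)=-\nu\big(X_a(f_N^2R_a)\big)
 \le C\sum_x\nu\big(|\nabla_xf_N^2|\big)+\frac CN
 \le C\sqrt{ND(f_N)}+\frac CN\to0 .
\]
The map $\rho\mapsto\sum_\alpha\int a_\alpha'U_\alpha[\rho]$ is
continuous on $\mc M$. So it vanishes on the support of any limit
point of the images of the measures $f_N^2\,d\nu$ under $\pi_N$. As
$a$ is arbitrary, this support is contained in $\mc C$.
\end{proof}

\section{Coarse graining of the Gibbs measure}\label{s:cg}

Fix $\delta>0$ such that all the elements of $\mc C$ have components
at least $4\delta$, and fix a large integer $K$. Constants may depend
on $K$, except those called $C_0$.

\subsection*{The coarse grained free energy}

For a profile $\rho$ let
\[
 (\Pi\rho)_{i,\alpha}=\int_0^{i/K}\rho_\alpha,\qquad
 1\le i\le K-1,\quad\alpha\in\{A,B\},
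\]
and put $\mh=\Pi\rh$. The vector $m=\Pi\rho\in\mb R^{2(K-1)}$ is an
affine parametrization of the averages of $\rho$ on the intervals
$[i/K,(i+1)/K)$. Let $\mc O$, respectively $\mc O'$, be the open
convex set where all these averages exceed $2\delta$, respectively
$\delta$.

\begin{lemma}\label{l:F}
Let $K$ be large enough.
\begin{itemize}
\item[(i)] For each $m\in\mc O'$ there is a unique $\rho^m\in\mc M$ with
$\Pi\rho^m=m$ that solves \eqref{ode} on each interval $[i/K,(i+1)/K)$.
It satisfies $\rho^m_\alpha\ge\delta/2$, depends smoothly on $(m,\beta)$ in
$L^\infty$, and minimizes $\mc F_\beta$ on $\{\Pi\rho=m\}$.
\item[(ii)] The function $F(m)=\mc F_\beta(\rho^m)$ satisfies
\[
 \frac{\partial F}{\partial m_{i,\alpha}}
 =\log\frac{\rho^m_\alpha}{\rho^m_C}\Big(\frac iK^-\Big)
 -\log\frac{\rho^m_\alpha}{\rho^m_C}\Big(\frac iK^+\Big).
\]
\item[(iii)] Let $\rho\in\mc C$ and $m=\Pi\rho$. Then $\rho^m=\rho$ and
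$\nabla F(m)=0$. If $Q_\rho$ takes negative values, so does
$\nabla^2F(m)$. If $Q_\rho\ge0$, then $\nabla^2F(m)\ge0$, and the
differential of $m\mapsto\rho^m$ maps $\ker\nabla^2F(m)$
isomorphically onto $\ker Q_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The averaging map $p\mapsto K\int_0^{1/K}\Phi_r(p)\,dr$ on the closed
simplex is within $O(1/K)$ of the identity in $C^1$. It therefore has
a Lipschitz inverse, which is defined and smooth at all points with
coordinates larger than $\delta$. This yields $\rho^m$.

On each interval $\log U_\alpha[\rho^m]$ is constant, and the first
variation of $\mc F_\beta$ at $\rho^m$ is
$u\mapsto\sum_\alpha\int u_\alpha\log U_\alpha[\rho^m]$. This gives
(ii), because $h_\alpha[\rho^m]$ is continuous. It also shows that the
first variation vanishes when $\Pi u=0$. For such $u$ the interaction
between different intervals vanishes, so
$|\mc H(u)|\le K^{-1}\|u\|_{L^2}^2$. The Hessian of the entropy is at
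least $\|u\|_{L^2}^2$. Hence for $K>4\beta$ the free energy is
uniformly convex on $\{\Pi\rho=m\}$, and (i) follows.

The first assertions in (iii) follow from (i) and (ii). Comparing
$F(\Pi(\rho+\epsilon u))\le\mc F_\beta(\rho+\epsilon u)$ and
$F(m+\epsilon v)=\mc F_\beta(\rho^{m+\epsilon v})$ to second order, we get
\[
 \nabla^2F(m)(\Pi u,\Pi u)\le Q_\rho(u),\qquad
 \nabla^2F(m)(v,v)=Q_\rho(\partial_v\rho^m).
\]
Since $\Pi\,\partial_v\rho^m=v$ and $Q_\rho$ is positive definite on
$\ker\Pi$, the remaining assertions follow.
\end{proof}

\subsection*{The conditional measures}

Let $x_i=\lceil iN/K\rceil$ and define the blocks
$I_i=\{x_i,\dots,x_{i+1}-1\}$. Set
\[
 M_{i,\alpha}=\frac1N\sum_{x<x_i}\eta_\alpha(x),\qquad
 1\le i\le K-1,\quad\alpha\in\{A,B\}.
\]
Then $M\in N^{-1}\mb Z^{2(K-1)}$ and $M=\Pi\pi_N+O(1/N)$. Put
$p(m)=\nu(M=m)$ and $\nu_m=\nu(\,\cdot\,|M=m)$.

The interaction between different blocks is a function of $M$. Hence
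$\nu_m$ is a product over the blocks. The energy of a block is
$E=\frac\beta N\sum_{x<y}\sum_\alpha\eta_\alpha(x)\eta_{\alpha-1}(y)$,
with $x,y$ in the block. Its first differences under transpositions
are at most $C_0/K$. Its second differences under disjoint
transpositions are at most $C_0/N\le 2C_0/(K|I_i|)$. We label the
particles, apply Lemma~\ref{l:app} in each block, and tensorize. For
$K$ large and every $m$, this gives
\begin{equation}\label{pb}
 \nu_m(f,f)\le C_0\sum_i\frac1{|I_i|}\sum_{x,y\in I_i}
 \nu_m\big((\nabla_{x,y}f)^2\big).
\end{equation}
An exchange of $x<y$ is a product of $2(y-x)-1$ nearest neighbor
exchanges, each of which changes $\nu$ by a factor at most
$e^{\beta/N}$. Thus, as in \cite[Lemma~4.2]{BCP},
\begin{equation}\label{mp}
 \nu\big((\nabla_{x,y}f)^2\big)\le C_0(y-x)\sum_{x\le x'<y}
 \nu\big((\nabla_{x'}f)^2\big).
\end{equation}
Combining the two bounds,
\begin{equation}\label{pb2}
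 \sum_mp(m)\,\nu_m(f,f)\le C_0K^{-2}N^2D(f).
\end{equation}
Call $G$ \emph{regular} if $|\nabla_{x,y}G|\le C/N$ for all $x,y$.
Applying \eqref{pb} to the successive powers of $G-\nu_m(G)$, we
obtain by induction that, for regular $G$ and every $n$,
\begin{equation}\label{conc}
 \nu_m\big(|G-\nu_m(G)|^{2n}\big)\le C_nN^{-n}.
\end{equation}

\begin{lemma}\label{l:cond}
Uniformly over lattice points $m$ within distance $O(1/N)$ of $\mc O$,
and over $x$,
\[
 \nu_m(\eta_\alpha(x))=\rho^m_\alpha(x/N)+O(1/N),\qquad
 \log p(m)=-NF(m)+\gamma_N+O(1),
\]
where $\gamma_N$ does not depend on $m$.
\end{lemma}

\begin{proof}
Let $q=\nu_m(\pi_N)$. Fix $x\in I_i$ and let
$G=\exp\{-\beta h_\alpha[\pi_N](x/N)\}$. Move the particle at $x$ to a
site $y\in I_i$ by successive nearest neighbor exchanges. This
preserves $M$. It changes each primitive $\int_0^r\pi_N$, and hence
$G$, by $O(1/N)$. By \eqref{inv},
\[
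 \nu_m(w_\alpha(x)G)=\nu_m(w_\alpha(y)G)+O(1/N).
\]
We average over $y\in I_i$. Both $G$ and the average $w^i_\alpha$ of
the $w_\alpha(y)$ are regular, so their covariance is $O(1/N)$. Since
$w_\alpha(x)G=\eta_\alpha(x)+O(1/N)$, we get from \eqref{conc}
\[
 q_\alpha(x/N)=\tilde q_\alpha(x/N)+O(1/N),\qquad
 \tilde q_\alpha:=\nu_m(w^i_\alpha)\,e^{-\beta h_\alpha[q]} .
\]
Now $\tilde q_\alpha'=\beta\tilde q_\alpha(q_{\alpha-1}-q_{\alpha+1})$.
So on $[i/K,(i+1)/K)$ the function $\tilde q$ solves the integrated
form of \eqref{ode} up to $O(1/N)$. By Gronwall's lemma it is within
$O(1/N)$ of the solution started from $q(x_i/N)$. The average of this
solution is within $O(1/N)$ of the average of $\rho^m$. The averaging
map has a Lipschitz inverse, and the first claim follows.

Let $m'$ be obtained from $m$ by adding $1/N$ to the coordinate
$(i,\alpha)$. The exchange of the sites $x_i-1$ and $x_i$ maps the
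configurations with $M=m$ that show $(C,\alpha)$ at these sites onto
those with $M=m'$ that show $(\alpha,C)$. It changes $\nu$ by a factor
$1+O(1/N)$. By the independence of the blocks, the first claim, and
Lemma~\ref{l:F}(ii),
\[
 \log\frac{p(m')}{p(m)}=-\frac{\partial F}{\partial m_{i,\alpha}}(m)+O(1/N)
 =-N\big[F(m')-F(m)\big]+O(1/N).
\]
Summing along lattice paths of length $O(N)$ proves the second claim.
\end{proof}

Let $\tilde M$ be $M$ plus an independent variable uniform on
$[0,1/N)^{2(K-1)}$, and write $\bb E$ for the joint expectation. By
Lemma~\ref{l:cond}, the density of $\tilde M$ on $\mc O$ is comparable,
uniformly in $N$, to a multiple of $e^{-NF}$. Given $f$, let $g$ be
the multilinear interpolation of $m\mapsto\nu_m(f)$.

\begin{lemma}\label{l:int}
For all $f$ and all large $N$,
\begin{align*}
 \bb E\big[|\nabla g(\tilde M)|^2;\,\tilde M\in\mc O\big]&\le CN^3D(f),\\
 \bb E\big[(f-g(\tilde M))^2;\,\tilde M\in\mc O\big]
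 &\le\big(C_0K^{-2}+CN^{-1}\big)N^2D(f).
\end{align*}
\end{lemma}

\begin{proof}
Take $m,m'$ as in the previous proof. For $x\in I_{i-1}$ and $y\in I_i$ let
\[
 G_{x,y}(\zeta)=N^{-2}\,\eta_C(x)\eta_\alpha(y)\,
 \frac{\nu(\zeta^{x,y})}{\nu(\zeta)},\qquad G=\sum_{x,y}G_{x,y}.
\]
Every configuration with $M=m'$ can be written in the same number of
ways as $\zeta^{x,y}$ with $M(\zeta)=m$ and $G_{x,y}(\zeta)\ne0$.
Therefore
\[
 \nu_{m'}(f)=\frac{\nu_m(Gf)+\sum_{x,y}\nu_m(G_{x,y}\nabla_{x,y}f)}{\nu_m(G)} .
\]
We have $G_{x,y}\le CN^{-2}$, and $G\ge c$ when $M=m$. Moreover $G$ is
regular: a transposition changes by $O(N^{-2})$ the $O(N)$ terms whose
indices it touches, and by $O(N^{-3})$ the others. By \eqref{conc} and
the Schwarz inequality,
\[
 \big[\nu_{m'}(f)-\nu_m(f)\big]^2\le\frac CN\,\nu_m(f,f)
 +\frac C{N^2}\sum_{x,y}\nu_m\big((\nabla_{x,y}f)^2\big).
\]
By \eqref{mp} and \eqref{pb2}, the sum over $m$ of the left hand side
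with weights $p(m)$ is at most $CND(f)$. Neighboring weights are
comparable, so both bounds follow, the second with \eqref{pb2}.
\end{proof}

\subsection*{Coordinates near the minimizers}

There is a neighborhood $\mc U\subset\mc O$ of the image under $\Pi$
of the set of minimizers, with smooth coordinates $(s,t)$ on a product
domain, in which
\begin{equation}\label{morse}
 F=\mathrm{const}+F_0(s)+|t|^2 .
\end{equation}
Here $t$ ranges over a small ball, and the coordinates are chosen as
follows.

In the \emph{subcritical} case $\nabla^2F(\mh)>0$, by \eqref{cx} and
Lemma~\ref{l:F}. We take $s=m-\mh$ in a small ball, with $F_0(0)=0$.
There is no variable $t$.

In the \emph{supercritical} case the points $\Pi\tau_s\rho^*$,
$s\in\mb T$, form an embedded circle of minimizers of $F$. By
Proposition~\ref{p:stab}(ii) and Lemma~\ref{l:F}, the Hessian is
nondegenerate in the normal directions. The Morse--Bott lemma gives
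\eqref{morse} with $s\in\mb T$ and $F_0=0$, and with $(s,0)$
corresponding to $\Pi\tau_s\rho^*$.

In the \emph{critical} case, $\mh$ is a critical point of $F$ for all
$\beta$. At $\bc$ its Hessian is nonnegative with a two dimensional
kernel. The Morse lemma with parameters (the splitting lemma) gives
\eqref{morse} with $s$ in a small disc, smoothly in $\beta$. The point
$\mh$ corresponds to $(0,0)$, and $F_0(0)=0$, $\nabla F_0(0)=0$. The
quantities $|m-\mh|$, $\|\rho^m-\rh\|_{L^2}$, and
$\|\rho^m-\rh\|_{L^\infty}$ are comparable, so
Proposition~\ref{p:stab}(iii) gives $F_0(s)\ge c|s|^4$ at $\bc$. As
its Hessian at $0$ vanishes, $F_0$ is at $\bc$ a positive definite
homogeneous quartic plus $O(|s|^5)$. Replacing $\bc$ by $\beta$
changes $\nabla F_0(s)$ by $O(N^{-1/2}|s|)$.

Put $S=\sigma s$. In both the subcritical and the critical case we
thus have
\begin{equation}\label{F0}
 c|S|^2-C\le NF_0(s)\le C(1+|S|^4),\qquad
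 N\,s\cdot\nabla F_0(s)\ge c|S|^2-C .
\end{equation}
We regard $s,t,S$ as random variables, evaluated at $\tilde M$ and set
to $0$ when $\tilde M\notin\mc U$. By \eqref{ld}, the event
$\tilde M\notin\mc U$ has exponentially small probability. On its
complement the law of $(s,t)$ is comparable to the product of the
probability measures proportional to $e^{-NF_0(s)}ds$ and
$e^{-N|t|^2}dt$.

\subsection*{The slow variables}

From now on $z_k$ denotes the Fourier coefficient of the empirical
density $\pi_N$. We set $Y_N=(\sigma z_k)_{k\ne0}$ in the subcritical
case and $Y_N=\sigma z_1$ in the critical case.

In the supercritical case $Y_N$ is the center of the profile, in the
sense of \cite{BD,BB}. A cyclic permutation of the species maps
$\rho^*$ to a solution with the same value of $J$, hence to a
translate. So $\int1/\rho_\alpha^*=3(\kappa+1)$ for every $\alpha$,
and we can choose a periodic $\phi$ with
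$\phi_\alpha'=1/\rho_\alpha^*-3(\kappa+1)$. Let
$\langle\cdot,\cdot\rangle$ be the inner product of
$L^2(\mb T;\mb R^3)$. At $\theta=\theta_0$,
\begin{equation}\label{der}
 \frac d{d\theta}\langle\tau_\theta\phi,\tau_{\theta_0}\rho^*\rangle
 =-\langle\phi',\rho^*\rangle=3\kappa\ne0 .
\end{equation}
Hence, for $\rho$ weak* close to $\tau_{\theta_0}\rho^*$, the equation
$\langle\tau_\theta\phi,\rho\rangle=\langle\phi,\rho^*\rangle$ has a
unique solution $\theta=\Theta(\rho)$ near $\theta_0$. This defines a
continuous map $\Theta$ from a neighborhood of the minimizers to
$\mb T$, with $\Theta(\tau_\theta\rho^*)=\theta$. We set $\Theta=0$
elsewhere and $Y_N=\Theta(\pi_N)$.

Finally, let $\rho^N=\tau_{Y_N}\rho^*$ in the supercritical case and
$\rho^N=\rh$ otherwise.

\begin{lemma}\label{l:eq} $~$
\begin{itemize}
\item[(i)] In the subcritical and critical cases,
$\|z_k\|_p\le C_pN^{-1/2}$ for all $p<\infty$, uniformly in $k$. The
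only exception is $k=1$ in the critical case, where
$\|z_1\|_p\le C_pN^{-1/4}$.
\item[(ii)] In the subcritical case,
$\|\langle\varphi,\pi_N-\rh\rangle\|\le CN^{-1/2}\|\varphi\|_{L^2}$
for all $\varphi$. In the critical case there is an invertible linear
map $\Gamma$ such that $Y_N-\Gamma S\to0$ in probability. In the
supercritical case $Y_N-S\to0$ in probability.
\item[(iii)] In all cases $h_\alpha[\pi_N]-h_\alpha[\rho^N]\to0$
uniformly, in probability. Moreover, in probability and uniformly for
$\varphi$ in a compact subset of $C(\mb T)$,
\[
 \frac1N\sum_x\varphi(\tfrac xN)\eta_\alpha(x)\eta_\gamma(x+1)
 -\int\varphi\,\rho^N_\alpha\rho^N_\gamma\longrightarrow0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ld} we may restrict to $\tilde M\in\mc U$.
Lemma~\ref{l:cond} gives $\|\nu_m(\pi_N)-\rho^m\|_{L^2}\le CN^{-1/2}$.
Together with \eqref{conc}, this shows that
$\langle\varphi,\pi_N-\rho^M\rangle$ is
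$O(N^{-1/2}\|\varphi\|_{L^\infty})$ in every $L^p(\nu)$. By \eqref{pb}
it is also $O(N^{-1/2}\|\varphi\|_{L^2})$ in $L^2(\nu)$.

In the subcritical and critical cases, $S$ and $\sqrt N\,t$ have
bounded moments by \eqref{F0}. In the subcritical case
$\|\rho^M-\rh\|_{L^\infty}\le C(|s|+N^{-1})$. In the critical case
Lemma~\ref{l:F}(iii) gives, in $L^\infty$,
\[
 \rho^M=\rh+u(s)+O\big(|s|^2+|t|+N^{-1/2}\big).
\]
Here $s\mapsto u(s)$ is a linear isomorphism onto the kernel of
$Q_{\rh}$ at $\bc$, which consists of the vectors with $z=z_1e_1$.
This proves (i) and the first two claims of (ii). The last claim of
(ii) and the first of (iii) follow from \eqref{ld} by continuity. In
the same way, $\rho^M-\rho^N\to0$ uniformly, in probability.

For the last claim of (iii) it is enough to treat a fixed $\varphi$.
The sum is regular, so by \eqref{conc} we only need its mean under
$\nu_m$. Suppose $x$ and $x+\lceil\epsilon N\rceil$ lie in the same
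block. Exchanging $x+1$ with a site $y\in(x,x+\epsilon N]$ changes
$\nu_m$ by a factor $1+O(\epsilon)$. So in
$\nu_m(\eta_\alpha(x)\eta_\gamma(x+1))$ we may replace
$\eta_\gamma(x+1)$ by the average of the $\eta_\gamma(y)$, with error
$O(\epsilon)$. By \eqref{conc} and Lemma~\ref{l:cond}, the result is
$\rho^m_\alpha(x/N)\rho^m_\gamma(x/N)+O(\epsilon)+o(1)$. Now let
$N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Compactness of slowly varying functions}\label{s:comp}

A sequence of real functions $f_N$ is \emph{admissible} if $\|f_N\|$
and $\sigma^{-2}N^3D(f_N)$ are bounded. Then $N^2D(f_N)$ is bounded,
and it tends to zero in the critical and supercritical cases. In this
section we show that admissible sequences are close to functions of
$Y_N$.

For a smooth function $\Psi$ and a smooth compactly supported vector
field $\mb v$, expanding $\int|\nabla g-g\mb v|^2e^{-N\Psi}\ge0$ and
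integrating by parts gives
\begin{equation}\label{hardy}
 \int\big(N\mb v\cdot\nabla\Psi-\dv\mb v-|\mb v|^2\big)g^2e^{-N\Psi}
 \le\int|\nabla g|^2e^{-N\Psi}.
\end{equation}
Its use near saddle points is a variant of the Lyapunov function
method of \cite{MS}.

\begin{lemma}\label{l:loc}
Let $\|f_N\|$ and $N^2D(f_N)$ be bounded. In the supercritical case
assume also that $N^2D(f_N)\to0$. Then
$\bb E[f_N^2;\tilde M\notin\mc U']\to0$ for each neighborhood $\mc U'$
of the image under $\Pi$ of the set of minimizers.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:crit}, the mass outside any neighborhood of $\Pi\mc C$
tends to zero. This settles the first two regimes, where
$\mc C=\{\rh\}$.

In the supercritical case the non-minimizing elements of $\mc C$ form
a compact set. So it is enough to show that the mass vanishes in some
neighborhood of $\Pi\rho$, for each such $\rho$. By
Proposition~\ref{p:stab}(i) and Lemma~\ref{l:F}(iii), there is a unit
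vector $\mb e$ such that $\partial_{\mb e}^2F\le-2c$ on a ball around
$\Pi\rho$ contained in $\mc O$. Let $0\le\chi\le1$ be a smooth cutoff
supported in this ball and equal to $1$ near its center. For
$\mb v=\frac N2\chi^2(\partial_{\mb e}F)\,\mb e$,
\[
 N\mb v\cdot\nabla F-\dv\mb v-|\mb v|^2
 \ge cN\chi^2+\tfrac14N^2\chi^2(\partial_{\mb e}F)^2
 -N\chi\,\partial_{\mb e}\chi\,\partial_{\mb e}F
 \ge cN\chi^2-|\nabla\chi|^2 .
\]
By \eqref{hardy} and Lemma~\ref{l:int},
$\bb E[\chi(\tilde M)^2f_N^2]\le C\big(N^2D(f_N)+N^{-1}\big)\to0$.
\end{proof}

Given $f$, with interpolation $g$, let $\hat g(s)$ be the average of
$g(s,\cdot)$ under the probability proportional to $e^{-N|t|^2}dt$. In
the subcritical case $\hat g=g$. A Gaussian measure restricted to a
ball satisfies the Poincar\'e inequality with the same constant as on
the whole space. So Lemma~\ref{l:int} and \eqref{morse} give
\begin{equation}\label{hat}
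\begin{split}
 \bb E\big[(g(\tilde M)-\hat g(s))^2;\,\tilde M\in\mc U\big]&\le CN^2D(f),\\
 \bb E\big[|\nabla\hat g(s)|^2;\,\tilde M\in\mc U\big]&\le CN^3D(f).
\end{split}
\end{equation}

\begin{proposition}\label{p:comp}
Let $f_N$ be admissible and $\epsilon>0$. There are a subsequence and
a test function $\psi$ such that
$\limsup_N\|f_N-\psi(Y_N)\|\le\epsilon$ along the subsequence.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{app}
 \limsup_N\bb E\big[(f_N-\hat g_N(s))^2;\,\tilde M\in\mc U\big]\le\epsilon^2 .
\end{equation}
Indeed, in the critical and supercritical cases the limit is zero by
Lemma~\ref{l:int} and \eqref{hat}. In the subcritical case
$\hat g_N=g_N$, and Lemma~\ref{l:int} gives \eqref{app} once $K$ is
chosen large enough. Note that $Y_N$ does not depend on $K$.

By \eqref{hat} and \eqref{F0}, the functions
$S\mapsto\hat g_N(S/\sigma)$ are bounded in $H^1$ of each fixed ball,
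or in $H^1(\mb T)$ in the supercritical case. In the subcritical and
critical cases we also need to control their tails. Let $\chi(s)$ be a
cutoff equal to $1$ near $s=0$. Apply \eqref{hardy} with $\Psi=F_0$ and
$\mb v=c'\sigma^2\chi^2s$. If $c'$ is small, \eqref{F0} shows that the
bracket in \eqref{hardy} is at least $\sigma^2(c\chi^2|S|^2-C)$. By
\eqref{hat},
\[
 \bb E\big[\chi(s)^2|S|^2\hat g_N(s)^2;\,\tilde M\in\mc U\big]\le C .
\]
In the supercritical case put $\chi=1$. The density of $S$ on the
event $\tilde M\in\mc U$ is bounded. So Rellich's theorem yields a
subsequence and a smooth compactly supported $\psi_0$ with
\[
 \limsup_N\bb E\big[\chi(s)^2(\hat g_N(s)-\psi_0(S))^2;\,\tilde M\in\mc U\big]
 \le\epsilon^2 .
\]
By Lemma~\ref{l:loc} and \eqref{ld}, the complement of the event
$\{\tilde M\in\mc U,\ \chi(s)=1\}$ does not contribute in the limit.
With \eqref{app} we obtain
$\limsup_N\bb E[(f_N-\psi_0(S))^2]\le4\epsilon^2$.

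It remains to express $S$ through $Y_N$. In the critical and
supercritical cases this is done by Lemma~\ref{l:eq}(ii). In the
subcritical case the coordinates of $S$ are, up to $o(1)$ in
probability, of the form $\sqrt N\langle\varphi,\pi_N-\rh\rangle$ with
$\varphi$ a step function. Approximate each $\varphi$ in $L^2$ by a
trigonometric polynomial. By Lemma~\ref{l:eq}(ii), $S$ is then
approximated, uniformly in large $N$ and as closely as we wish, by a
linear function of finitely many coordinates of $Y_N$. Since $\psi_0$
is bounded and Lipschitz and $\epsilon$ is arbitrary, the proof is
complete.
\end{proof}

\section{Asymptotics of the spectrum}\label{s:spec}

We now use \eqref{ibp} to identify the limit of the eigenvalue
equation. For $\beta$ subcritical or critical we first expand
\[
 W_k=\int e_{-k}\sum_\alpha\omega^\alpha U_\alpha[\pi_N].
\]

\begin{lemma}\label{l:exp}
The following identities hold up to errors $O(N^{-1}\log N)$ in every
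$L^p(\nu)$, $p<\infty$. In the subcritical case, $W_k=(1-b/k)z_k$ for
each fixed $k\ne0$. In the critical case,
\[
 W_1=(1-b)z_1+\tfrac23|z_1|^2z_1-\tfrac23\,\bar z_1\overline W_{-2}.
\]
\end{lemma}

\begin{proof}
All errors are meant in $L^p(\nu)$. Write $\pi_N=\rho^\circ+u$. Here
$\rho^\circ=\rh$ in the subcritical case, while in the critical case
$\rho^\circ$ is the function with complex coordinate $z_1e_1$. With
$h^\circ=h[\rho^\circ]$,
\[
 U_\alpha[\pi_N]=U_\alpha[\rho^\circ]
 +e^{\beta h^\circ_\alpha}\big(u_\alpha+\beta\rho^\circ_\alpha h_\alpha[u]\big)
 +\beta e^{\beta h^\circ_\alpha}u_\alpha h_\alpha[u]+O\big(h_\alpha[u]^2\big).
\]
Let $\hat u_l$ be the modulus of the $l$-th Fourier coefficient of
$u$. By Lemma~\ref{l:eq}(i), $\hat u_l=O(N^{-1/2})$ uniformly in $l$.
Also $\sum_l\hat u_l^2\le C$ deterministically. Splitting the sum at
$|l|=N$, we get, uniformly in $j$,
\[
 \sum_{l\ne0}\frac{\hat u_{j-l}\,\hat u_l}{|l|}=O(N^{-1}\log N).
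\]
The function $e^{\beta h_\alpha^\circ}$ is a convergent power series
in $(z_1,\bar z_1)$ with values in the algebra of absolutely
convergent Fourier series. So the last two terms in the expansion
contribute $O(N^{-1}\log N)$ to $W_k$. In the first two terms we may
drop, with error $O(N^{-1})$, everything of order at least four in
$z_1$, and everything linear in $u$ of order at least two in $z_1$.

The terms that remain can be read from the Taylor expansion given by
\eqref{cx}. Up to third order,
\[
 \sum_\alpha\omega^\alpha U_\alpha
 =z-bZ-b\bar z\bar Z+\tfrac{b^2}2\bar Z^2
 +b^2z|Z|^2+\tfrac{b^2}2\bar zZ^2-\tfrac{b^3}2|Z|^2Z+\cdots
\]
The subcritical claim follows from the linear part. In the critical
case $b=1+O(N^{-1/2})$, and up to the stated error
\[
 W_1=(1-b)z_1-\bar z_1\bar z_{-2}+|z_1|^2z_1,\qquad
 W_{-2}=\tfrac32z_{-2}-\tfrac12\bar z_1^{\,2}.
\]
Eliminating $z_{-2}$ concludes the proof.
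\end{proof}

\begin{proposition}\label{p:gen}
The law of $Y_N$ converges to $\mu$, in the sense of finite
dimensional distributions. For each real test function $\psi$ the
sequence $\psi(Y_N)$ is admissible, and for each admissible $f_N$,
\begin{equation}\label{gen}
 \frac{N^3}{\sigma^2}\,D\big(f_N,\psi(Y_N)\big)
 =-\nu\big(f_N\,(\ms L\psi)(Y_N)\big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
For a family of functions $B=(B_x)$ put
\[
 [B]=\frac N{2\sigma}\sum_x\nu(B_x\nabla_xf_N).
\]
By admissibility, $|[B]|^2\le CN^{-1}\sum_x\|B_x\|^2$. Write
$B\simeq B'$ if $\max_x\|B_x-B'_x\|\to0$; in that case
$[B]=[B']+o(1)$. The left hand side of \eqref{gen} is
$[\sigma^{-1}N^2c_x\nabla_x\psi(Y_N)]$, and $c_x=1+O(1/N)$. The
identity \eqref{ibp} reads
\begin{equation}\label{ibp2}
 [v_xG^x-\tilde v_xG]=-\frac N\sigma\,\nu\big(f_N(R_aG+X_aG)\big).
\end{equation}
Functions such as $\psi$ and $G$ are evaluated at $Y_N$.

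\smallskip
\noindent\emph{Step 1. The supercritical case.}
Let $a_\alpha$ be the constant $1/U_\alpha[\rho^*]$, so that $R_a=0$.
Put
\[
 B_x=\frac1{\rho^N_{\zeta(x)}(x/N)}-\frac1{\rho^N_{\zeta(x+1)}(x/N)} .
\]
Since $U_\alpha[\rho^N]=U_\alpha[\rho^*]$, Lemma~\ref{l:eq}(iii) gives
$v_x\simeq1/\rho^N_{\zeta(x)}(x/N)$ and $v_x-\tilde v_x\simeq B_x$. The
exchange at $x,x+1$ changes $\langle\tau_\theta\phi,\pi_N\rangle$ by
\[
 N^{-2}\big(\phi'_{\zeta(x)}-\phi'_{\zeta(x+1)}\big)(x/N-\theta)+O(N^{-3}).
\]
By \eqref{der} and the implicit function theorem, for $G\in C^\infty(\mb T)$,
\[
 N^2\nabla_xG\simeq-\frac{G'}{3\kappa}\,B_x .
\]
Here we used \eqref{ld} to discard the configurations outside a small
neighborhood of the minimizers. In particular $\psi(Y_N)$ is
admissible. By Lemma~\ref{l:eq}(iii), in probability,
\[
 \frac1N\sum_x\frac{B_x}{\rho^N_{\zeta(x)}(x/N)}
 \longrightarrow\int\Big(\sum_\alpha\frac1{\rho^*_\alpha}-9\Big)=9\kappa .
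\]
Therefore $NX_aG=-3G'+o(1)$ in $L^2(\nu)$, and \eqref{ibp2} gives
$[GB]=3\nu(f_NG')+o(1)$. Taking $G=\psi'$, the left hand side of
\eqref{gen} equals
\[
 -\frac1{3\kappa}[\psi'B]+o(1)=-\frac1\kappa\,\nu(f_N\psi'')+o(1).
\]
This is \eqref{gen}. The choice $f_N=1$ shows that every limit law of
$Y_N$ annihilates all second derivatives, so it is uniform.

\smallskip
\noindent\emph{Step 2. The other two cases.}
Let $\partial_k$ and $\bar\partial_k$ be the complex derivatives with
respect to $y_k$ and $\bar y_k$. Put
\[
 B^k_x=e_{-k}(x/N)\big(\omega^{\zeta(x)}-\omega^{\zeta(x+1)}\big).
\]
Then $N^2\nabla_xz_k=-2\pi ikB_x^k+O(1/N)$. Hence $\psi(Y_N)$ is
admissible, and
\begin{equation}\label{grad}
 \sigma^{-1}N^2\nabla_x\psi\simeq\sum_k2\Re\big(-2\pi ik\,\partial_k\psi\,B^k_x\big).
\end{equation}

Fix $k\ne0$ and take $a_\alpha=\omega^\alpha e_{-k}$. Then
$R_a=-2\pi ikW_k+O(1/N)$. By Lemma~\ref{l:eq}(iii),
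$v_x\simeq e_{-k}(x/N)\omega^{\zeta(x)}$ and
$v_x-\tilde v_x\simeq B_x^k$. The same lemma, with
$\sum_\alpha\omega^\alpha=\sum_\alpha\omega^{2\alpha}=0$, gives
\[
 NX_az_l\to0,\qquad NX_a\bar z_l\to2\pi ik\,\ind\{l=k\}
\]
in probability, and these variables are bounded. Let $G$ be a smooth
complex function of finitely many coordinates of $Y_N$, with
derivatives of polynomial growth. By Lemma~\ref{l:eq}(i) these
coordinates have bounded moments. So \eqref{ibp2} gives
\begin{equation}\label{st}
 [GB^k]=2\pi ik\,\nu\Big(f_N\Big(\frac N\sigma W_kG-\bar\partial_kG\Big)\Big)+o(1).
\end{equation}
In the critical case $\bar\partial_kG=0$ for $k\ne1$.

We claim that for each index $k$ occurring in \eqref{lim},
\begin{equation}\label{st2}
 [GB^k]=2\pi ik\,\nu\big(f_N(G\,\bar\partial_kV-\bar\partial_kG)\big)+o(1).
\end{equation}
In the subcritical case this follows at once from
Lemma~\ref{l:exp}. In the critical case that lemma gives, in every
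$L^p(\nu)$,
\[
 \frac N\sigma W_1=-\xi Y_N+\tfrac23|Y_N|^2Y_N
 -\frac2{3\sigma}\,\overline Y_N\,\frac N\sigma\overline W_{-2}+o(1),
\]
and the first two terms are $\bar\partial V_\xi(Y_N)$. Now use
\eqref{st} with $k=-2$ and with $y\,\overline{G(y)}$ in place of $G$.
It shows that $\frac N\sigma\nu(f_NW_{-2}Y_N\overline G)$ is bounded.
So the third term contributes $O(1/\sigma)$, and \eqref{st2} is proved.

Insert \eqref{st2} with $G=\partial_k\psi$ into \eqref{grad}. The left
hand side of \eqref{gen} becomes
\[
 \sum_k8\pi^2k^2\,\nu\Big(f_N\Re\big(\bar\partial_kV\,\partial_k\psi
 -\bar\partial_k\partial_k\psi\big)\Big)+o(1),
\]
which is the right hand side of \eqref{gen}.

Finally, take $f_N=1$ in \eqref{st2}. Each finite dimensional marginal
$\mu'$ of a limit law of $Y_N$ satisfies
$\int(\bar\partial_kG-G\,\bar\partial_kV)\,d\mu'=0$ for all its
variables $y_k$. With $V$ restricted to these variables, the real
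distribution $e^V\mu'$ thus has zero gradient. So $\mu'$ is the
corresponding marginal of $\mu$.
\end{proof}

The last step is the usual passage from compactness and convergence of
forms to convergence of eigenvalues; compare \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{t:spec}]
\emph{Upper bound.} Given $\epsilon>0$, choose a $(j+1)$-dimensional
space of test functions on which
$-\mu(\psi\ms L\psi)\le(\lambda_j+\epsilon)\mu(\psi^2)$. By
Proposition~\ref{p:gen} and the moment bounds, on this space
\[
 \|\psi(Y_N)\|^2\to\mu(\psi^2),\qquad
 \sigma^{-2}N^3D(\psi(Y_N))\to-\mu(\psi\ms L\psi).
\]
The min-max principle gives
$\limsup_N\sigma^{-2}N^3\lambda_j^N\le\lambda_j+\epsilon$.

\emph{Lower bound.} Let $f_N^0,\dots,f_N^j$ be real orthonormal
eigenfunctions for $\lambda_0^N,\dots,\lambda_j^N$. They are
admissible by the upper bound. Pass to a subsequence along which
$\sigma^{-2}N^3\lambda_i^N\to\ell_i$ for all $i\le j$, with $\ell_j$
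equal to the lower limit of the original sequence. By
Proposition~\ref{p:comp} and a diagonal argument, along a further
subsequence there are test functions $\psi^i_n$ with
\[
 \limsup_N\|f_N^i-\psi_n^i(Y_N)\|\le1/n\qquad\text{for all }n.
\]
For each $i$ the sequence $(\psi_n^i)_n$ is therefore Cauchy in
$L^2(\mu)$, and the limits $g^0,\dots,g^j$ are orthonormal. Moreover
$\nu(f_N^i\,G(Y_N))\to\mu(g^iG)$ for each continuous $G$ of polynomial
growth that depends on finitely many variables. We pass to the limit
in
\[
 \lambda_i^N\,\nu\big(f_N^i\,\psi(Y_N)\big)=D\big(f_N^i,\psi(Y_N)\big)
\]
by means of \eqref{gen}, and find
$\ell_i\,\mu(g^i\psi)=-\mu(g^i\ms L\psi)$ for all test functions.
These form a core, so $-\ms Lg^i=\ell_ig^i$. We have obtained $j+1$
orthonormal eigenfunctions with eigenvalues at most $\ell_j$, whence
$\lambda_j\le\ell_j$.
\end{proof}

\section{Mixing time in the supercritical case}

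\begin{proof}[Proof of Theorem~\ref{t:mix}]
It is enough to consider large $N$. The lower bound follows from
Theorem~\ref{t:gap} and the standard inequality
$t_{\rm mix}\ge\log2/\gap(L_N^\beta)$.

For the upper bound, let $\Sigma(r)$ be the infimum of $D(f)/\nu(f,f)$
over nonconstant $f\ge0$ whose support has probability at most $r$.
Let $\nu_*=\min_\zeta\nu(\zeta)\ge e^{-CN}$. The spectral profile
bound \cite[Thm.~1.1]{GMT} states that
\begin{equation}\label{gmt}
 t_\infty\le\int_{4\nu_*}^8\frac{2\,dr}{r\,\Sigma(r)} .
\end{equation}
By Theorem~\ref{t:gap}, $\Sigma(r)\ge cN^{-3}$ for all $r$.

Arguing by contradiction with Lemma~\ref{l:loc}, and using
Lemma~\ref{l:int} and \eqref{hat}, we find $\epsilon_0>0$ with the
following property. If $N$ is large, $\|f\|=1$, and
$N^2D(f)\le\epsilon_0$, then
\[
 \bb E\big[(f-\hat g(s)\ind\{\tilde M\in\mc U\})^2\big]\le\tfrac14 .
\]
If the support of such an $f$ has probability at most $r$, the Schwarz
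inequality gives $1=\nu(f^2)\le\frac12+\sqrt r\,\sup|\hat g|$. On the
other hand, by \eqref{hat},
\[
 \sup|\hat g|^2\le\|\hat g\|_{L^2(\mb T)}^2
 +2\|\hat g\|_{L^2(\mb T)}\|\hat g'\|_{L^2(\mb T)}
 \le C\big(1+N^3D(f)\big)^{1/2}.
\]
Hence there is $r_0>0$ such that
$\Sigma(r)\ge c\min\{N^{-2},r^{-2}N^{-3}\}$ for $r\le r_0$. Inserting
these bounds in \eqref{gmt} gives
$t_\infty\le CN^2\log(1/\nu_*)+CN^3\le C'N^3$.
\end{proof}

\appendix
\section{The Poincar\'e inequality in a block}

The following lemma and its proof are those of \cite[Thm.~A.1]{BCP},
which builds on \cite{bcdp}. The hypothesis on second differences is
not stated there, but it is needed in the last step of the proof. We
therefore include the argument. For a transposition $a$ and a function
$f$ on the symmetric group $S_n$, let $f^a$ be $f$ evaluated after
exchanging the two positions in $a$, and let $\nabla_af=f^a-f$.

\begin{lemma}\label{l:app}
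There are universal constants $\epsilon,C>0$ with the following
property. Let $n\ge3$. Suppose $E\colon S_n\to\mb R$ satisfies
$|\nabla_aE|\le\epsilon$ for all $a$, and
$|\nabla_a\nabla_{a'}E|\le\epsilon/n$ for all disjoint $a,a'$. Then
the probability $\mathsf P\propto e^{-E}$ satisfies
\[
 \mathsf P(f,f)\le\frac Cn\sum_a\mathsf P\big((\nabla_af)^2\big).
\]
\end{lemma}

\begin{proof}
Let $c_a=n^{-1}e^{-\nabla_aE/2}$. The generator
$\mc G=\sum_ac_a\nabla_a$ is reversible for $\mathsf P$, with
Dirichlet form $\mc E(f)=\frac12\sum_a\mathsf P(c_a(\nabla_af)^2)$. By
the spectral theorem it suffices to show that
\[
 \mathsf P\big((\mc Gf)^2\big)
 =\sum_{a,a'}\mathsf P\big(c_ac_{a'}\nabla_af\,\nabla_{a'}f\big)
 \ge\tfrac12\,\mc E(f).
\]

For disjoint $a,a'$, the function
$\gamma=\frac12c_a(c_{a'}+c_{a'}^a)$ is symmetric in $a,a'$. The
measure $\gamma\,d\mathsf P$ is invariant under both transpositions.
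Thus
\[
 \mathsf P(\gamma\nabla_af\,\nabla_{a'}f)
 =\tfrac14\mathsf P\big(\gamma(\nabla_a\nabla_{a'}f)^2\big)\ge0 .
\]
Since $|c_ac_{a'}-\gamma|\le C\epsilon n^{-3}$, the disjoint pairs
contribute at least $-C\epsilon\,\mc E(f)$.

The remaining pairs contribute
\[
 \sum_T\mathsf P\Big(\Big(\sum_{a\subset T}c_a\nabla_af\Big)^2\Big)
 -(n-3)\sum_a\mathsf P\big(c_a^2(\nabla_af)^2\big),
\]
where $T$ runs over the triples of positions. On each six point orbit,
the operator $\sum_{a\subset T}c_a\nabla_a$ has spectral gap $3/n$
when $E=0$. By comparison, its gap is at least $(1-C\epsilon)3/n$ in
general. Each $a$ lies in $n-2$ triples, so the last display is at
least
\[
 \Big[(1-C\epsilon)\frac{3(n-2)}n-(1+C\epsilon)\frac{2(n-3)}n\Big]\mc E(f)
 \ge(1-5C\epsilon)\,\mc E(f).
\]
Choosing $\epsilon$ small concludes the proof.
\end{proof}

\end{document}
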